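\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\Groth}{\mathfrak{G}^{(\beta)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\ch}{ch}

\title{Inclusion-exclusion on Schubert polynomials of all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
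\subjclass[2020]{05E05, 14M15}

\begin{document}

\begin{abstract}
We prove that the inclusion-exclusion expression of M\'esz\'aros and Tanjaya has nonnegative coefficients for every permutation, once certain variables $x_i$ are traded for the differences $x_i-x_{i+1}$. This contains their theorem on $1432$ and $1423$ avoiding permutations and implies Gao's conjecture on principal specializations of Schubert polynomials. We also prove Dennin's conjecture for Grothendieck polynomials, and we show that the change of variables cannot be avoided by choosing other monomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\Schub_w$ of Lascoux and Sch\"utzenberger \cite{LS} grow with the patterns that $w$ contains. Weigandt \cite{Wei}, Gao \cite{Gao}, and Guo and Lin \cite{GL} bounded the principal specialization $\Schub_w(\mathbf 1)=\Schub_w(1,\dots,1)$ from below by pattern counts. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} showed that $\Schub_w$ dominates, coefficient by coefficient, a monomial multiple of the Schubert polynomial of any pattern of $w$. This paper concerns alternating sums that compare $\Schub_w$ with all of its patterns at once.

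We write $v\le w$ if $v$ is a subword of $w\in S_n$, and $\perm(v)$ for the permutation with the same relative order as $v$. If $v$ occupies the set of positions $S\subseteq[n]$, then $\mathbf x_{w^{-1}(v)}=\mathbf x_S$ lists the variables $x_i$, $i\in S$, in increasing order of $i$. We let $M_{w,v}$ be the product of $x_b$ over all pairs $b<c$ with $w_b>w_c$ and $\{b,c\}\not\subseteq S$. For $u\le w$ put
\[
E_{u,w}\coloneqq\sum_{u\le v\le w}(-1)^{|w|-|v|}M_{w,v}\,\Schub_{\perm(v)}(\mathbf x_{w^{-1}(v)}).
\]

\subsection{Nonnegative alternating sums of Schubert polynomials.}
Our starting point is the following result of M\'esz\'aros and Tanjaya.

\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{thm:mt}
If $w\in S_n$ avoids $1432$ and $1423$, then $E_{u,w}\in\Z_{\ge0}[x_1,\dots,x_n]$ for all $u\le w$.
\end{theorem}

We extend it to all permutations. Let $P(w)$ be the set of $i$ for which $w$ has an occurrence of $1432$ or $1423$ in positions $a<b<c<d$ with $a\le i<b$.

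\begin{theorem}\label{thm:main}
Let $w\in S_n$ be any permutation and let $u\le w$. Set $y_i=x_i-x_{i+1}$ for $i\in P(w)$ and $y_i=x_i$ for $i\notin P(w)$. Then
\[
E_{u,w}\in\Z_{\ge0}[y_1,\dots,y_n].
\]
In particular, $E_{u,w}\ge0$ whenever $x_1\ge\dots\ge x_n\ge0$.
\end{theorem}

Theorem \ref{thm:mt} is the case $P(w)=\varnothing$. For $w=1432$ and the empty word $u$ we have $P(w)=\{1\}$ and
\[
E_{u,w}=x_1^2x_2+x_1^2x_3-x_1x_2x_3=(y_1+y_2)^2y_2+(y_1+y_2)y_1y_3 .
\]

\subsection{Principal specializations.}
Define integers $c_w$ by $\Schub_w(\mathbf 1)=\sum_{v\le w}c_{\perm(v)}$. Equivalently, $c_w=E_{u,w}(\mathbf 1)$ for the empty word $u$. Gao \cite[Conjecture 3.2]{Gao} conjectured that $c_w\ge0$, as did Gaetz independently. M\'esz\'aros and Tanjaya \cite[Conjecture 5.1]{MT} conjectured that $E_{u,w}(\mathbf 1)\ge0$ for every $u\le w$. Both conjectures follow by setting all $x_i=1$ in Theorem \ref{thm:main}:

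\begin{theorem}\label{thm:gao}
For every permutation $w$ and every $u\le w$,
\[
\sum_{u\le v\le w}(-1)^{|w|-|v|}\Schub_{\perm(v)}(\mathbf 1)\ge0 .
\]
In particular, $c_w\ge0$.
\end{theorem}

Theorem \ref{thm:cw} below expresses $c_w$ as the dimension of an explicit vector space. We also treat the $\beta$-Grothendieck polynomials $\Groth_w$:

\begin{theorem}\label{thm:groth}
For every permutation $w$ and every $u\le w$,
\[
\sum_{u\le v\le w}(-1)^{|w|-|v|}\Groth_{\perm(v)}(\mathbf 1)\in\Z_{\ge0}[\beta].
\]
\end{theorem}

Theorem \ref{thm:groth} was conjectured by Dennin \cite{Den} for empty $u$, and by Bai, Gu, Guo and Liu \cite{BGGL} in general. Earlier results on these conjectures assume pattern avoidance. After \cite{MT}, Dennin \cite{Den} proved Gao's conjecture for $1243$ avoiding permutations, and his own conjecture for permutations avoiding $1243$ and $2143$. Bai, Gu, Guo and Liu \cite{BGGL} proved Theorem \ref{thm:groth} for $1423$ avoiding permutations and, for empty $u$, for $1342$ avoiding permutations. Cavey, Dennin and Tenner \cite{CDT} proved the analogue of Gao's conjecture for the number of reduced words.

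\subsection{Other monomial coefficients.}
M\'esz\'aros and Tanjaya \cite[Problem 5.5]{MT} asked whether Theorem \ref{thm:mt} extends to all permutations, in the variables $x_i$, if the $M_{w,v}$ are replaced by other monomials. It does not.

\begin{theorem}\label{thm:no}
Let $w=1,2,19,20,3,4,\dots,18\in S_{20}$, and let $u$ be obtained by deleting the last five letters of $w$. There are no monomials $m_{w,v}$ with $m_{w,w}=1$ such that
\[
\sum_{u\le v\le w}(-1)^{|w|-|v|}m_{w,v}\,\Schub_{\perm(v)}(\mathbf x_{w^{-1}(v)})\in\Z_{\ge0}[x_1,\dots,x_{20}].
\]
\end{theorem}

\subsection*{Outline of this paper}
Deleting a letter of $w$ deletes a row and a column of its diagram, and we treat these two deletions separately. Section \ref{sec:background} gives the background. In Section \ref{sec:rows} we show that deleting rows gives a complex of flagged Weyl modules with cohomology only at its left end. Deleting columns gives a Koszul complex with cohomology only at its right end. In Section \ref{sec:main} we combine the two into a double complex with cohomology in a single degree, and deduce Theorem \ref{thm:main}. Section \ref{sec:other} proves Theorems \ref{thm:groth} and \ref{thm:no}, and Section \ref{sec:problems} lists open problems.

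\section{Background on Schubert polynomials}\label{sec:background}

We work over $\C$ and fix $w\in S_n$. Let
\[
D=\{(b,c)\mid b<c,\ w_b>w_c\},\qquad D_c=\{b\mid (b,c)\in D\},\qquad D_{R,C}=D\cap(R\times C).
\]
Thus $D$ is the Rothe diagram of $w$, with column $w_c$ renamed $c$. For $D'\subseteq D$ put $x^{D'}=\prod_{(b,c)\in D'}x_b$.

\subsection{Definitions.}
Let $\partial_i$ be the usual divided difference. Recall that $\Groth_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, that $\Groth_{ws_i}=\partial_i\big((1+\beta x_{i+1})\Groth_w\big)$ if $w_i>w_{i+1}$, and that $\Schub_w=\mathfrak G^{(0)}_w$. Put
\[
\pi_i^\beta f=\partial_i\big(x_i(1+\beta x_{i+1})f\big),\qquad \pi_i=\pi_i^0 .
\]

\begin{definition}
For $R\subseteq C\subseteq[n]$ with $|R|=r$, define $\Psi_{R,C}\in\Z[\beta][x_1,\dots,x_r]$ as follows. Let $\Psi_{\varnothing,\varnothing}=1$. If $a\in C$ has the smallest value $w_a$ and $s-1=\#\{b\in R\mid b<a\}$, let
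\begin{equation}\label{eq:rec}
\Psi_{R,C}=\begin{cases}
x_1\cdots x_{s-1}\,\Psi_{R,C\setminus a}&\text{if }a\notin R,\\
x_1\cdots x_{s-1}\,\pi^\beta_s\cdots\pi^\beta_{r-1}\Psi_{R\setminus a,C\setminus a}&\text{if }a\in R.
\end{cases}
\end{equation}
\end{definition}

If $v\le w$ occupies the positions $S$, then
\begin{equation}\label{eq:psi}
\Psi_{S,S}=\Groth_{\perm(v)} .
\end{equation}
Indeed, let $v'$ be $v$ without its smallest letter. Appending that letter to $v'$ multiplies $\Groth_{\perm(v')}$ by $x_1\cdots x_{r-1}$. Moving the letter left to position $s$ then gives \eqref{eq:rec}.

\begin{definition}
For $R\subseteq[n]$, let $g$ be the upper unitriangular $R\times R$ matrix with indeterminate entries $g_{ab}$ for $a<b$. Give $g_{ab}$ the weight $x_a/x_b$. For $C\supseteq R$, the \emph{flagged Weyl module} $\cM_{R,C}$ is the span of the products
\[
\prod_{c\in C}\det\big(g^{K_c}_{D_c\cap R}\big),\qquad K_c\subseteq R,\quad |K_c|=|D_c\cap R|,
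\]
where superscripts select rows and subscripts select columns. We write $\ch$ for the generating function of weights.
\end{definition}

For $R'\subseteq R$, let $\rho_{R'}$ set to zero every variable having an index outside $R'$. It sends each minor above to zero or, up to sign, to a corresponding minor for $R'$, and every minor for $R'$ arises. So $\rho_{R'}(\cM_{R,C})=\cM_{R',C}$.

\subsection{Results about Bott--Samelson varieties.}
The Bott--Samelson variety of a reduced word $(i_1,\dots,i_l)$ in $S_r$ consists of the sequences $(F^0,\dots,F^l)$ of complete flags in $\C^r$ in which $F^0$ is the standard flag and $F^k$ agrees with $F^{k-1}$ outside dimension $i_k$. It is an iterated $\PP^1$-bundle.

\begin{theorem}[\cite{LLM,Mag}]\label{thm:bs}
Let $U_1,\dots,U_h$ be tautological bundles on a Bott--Samelson variety, each a member of one of the flags $F^k$. Then $\bigotimes_j\det U_j^*$ has no higher cohomology, and its global sections are spanned by products of Pl\"ucker coordinates of $U_1,\dots,U_h$. If the Pl\"ucker coordinate indexed by $K$ has weight $\prod_{i\in K}x_i$, then the space of sections has character
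\[
\omega_0\,\pi_{i_1}\big(\omega_1\,\pi_{i_2}(\cdots\pi_{i_l}(\omega_l)\cdots)\big),
\]
where $\omega_k$ is the product of $x_1\cdots x_{\operatorname{rank}U_j}$ over the $U_j$ taken from $F^k$.
\end{theorem}

\begin{definition}\label{def:Z}
List the elements of $R$ in increasing order, and remove them one at a time in increasing order of $w_a$. When $a$ is the $s$th of $r'$ remaining elements, record the letters $s,s+1,\dots,r'-1$. These letters form the \emph{sweep} of $a$. The resulting word is reduced, since it exchanges each pair of elements at most once. Let $Z_R$ be its Bott--Samelson variety, with flags in $\C^R$. For $c\in[n]$, let $U_c$ be the member of rank $|D_c\cap R|$ of the flag reached after the sweeps of all $a\in R$ with $w_a\le w_c$.
\end{definition}

Let $z\in Z_R$ be the sequence of coordinate flags that changes at every step. At $z$, the space $U_c$ is the coordinate subspace on $D_c\cap R$. The map $g\mapsto gz$ is dominant because the word is reduced, and it pulls the Pl\"ucker coordinates of $U_c$ back to the minors $\det(g^K_{D_c\cap R})$. Theorem \ref{thm:bs} and \eqref{eq:rec} therefore give
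\begin{equation}\label{eq:char}
\cM_{R,C}=H^0\Big(Z_R,\bigotimes_{c\in C}\det U_c^*\Big),\qquad
x^{D_{R,C}}\ch\cM_{R,C}=\Psi_{R,C}(\mathbf x_R)\big|_{\beta=0}.
\end{equation}
With \eqref{eq:psi} this recovers the theorem of Kra\'skiewicz and Pragacz \cite{KP} in the following form. If $v$ occupies the positions $S$, then
\begin{equation}\label{eq:kp}
x^D\ch\cM_{S,S}=M_{w,v}\,\Schub_{\perm(v)}(\mathbf x_{w^{-1}(v)}).
\end{equation}

\subsection{A lemma on torus actions.}
We call the weights of a $\C^*$-action \emph{degrees}. The next lemma is a simple case of an argument of Teleman \cite{Tel}.

\begin{lemma}\label{lem:bb}
Let $\C^*$ act on a smooth irreducible projective variety $X$. Suppose that $X$ contains an invariant open affine space whose coordinates have nonnegative degrees, and let $X_0$ be the closure of the fixed locus of that affine space. Let $\cF$ be an equivariant vector bundle whose fibers at all fixed points have nonnegative degrees. Then the restriction $H^j(X,\cF)\to H^j(X_0,\cF|_{X_0})$ is an isomorphism in degree $0$, for all $j$.
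\end{lemma}

\begin{proof}
Take the Bia{\l}ynicki-Birula stratification \cite{BB} whose strata are affine space bundles over the fixed components, with fiber coordinates of positive degree. Its open stratum lies over $X_0$. The normal bundle $\cN$ of any other stratum has positive degrees along the fixed locus. The cohomology of $\cF$ with supports in that stratum is filtered by subquotients of the cohomology of the bundles $\cF\otimes\det\cN\otimes\operatorname{Sym}^k\cN$ on the stratum, so it has only positive degrees. Removing these strata one at a time, we may compute the degree $0$ part on the open stratum. There the sections that vanish on $X_0$ have positive degrees, and the claim follows.
\end{proof}

\section{Deleting rows}\label{sec:rows}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rows}
Let $Q\subseteq C\subseteq[n]$. The complex
\[
\cM_{Q,C}\longrightarrow\bigoplus_{R\subseteq Q,\ |Q\setminus R|=1}\cM_{R,C}\longrightarrow\bigoplus_{R\subseteq Q,\ |Q\setminus R|=2}\cM_{R,C}\longrightarrow\cdots\longrightarrow\cM_{\varnothing,C}\longrightarrow0,
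\]
formed from the maps $\rho_R$ with the usual alternating signs, has cohomology only at its first term.
\end{theorem}

We will realize the dual complex by sections of vector bundles on a second variety, on which deleting a row means passing to a subbundle.

\subsection{Setup for Theorem \ref{thm:rows}.}
Let $X$ be a variety with a complete flag $0=V_0\subset V_1\subset\cdots$ of subbundles of a trivial bundle. We use two operations.
\begin{itemize}
\item \emph{Inserting} a new basis vector $e$ in slot $i$ gives the flag with $V'_d=V_d$ for $d<i$ and $V'_d=V_{d-1}\oplus\C e$ for $d\ge i$.
\item \emph{Crossing} at $i$ replaces $X$ by the $\PP^1$-bundle of all $V_i'$ between $V_{i-1}$ and $V_{i+1}$, and replaces $V_i$ by $V'_i$.
\end{itemize}
Insertion is the pattern map of Bergeron and Sottile \cite{BS}. Nadeau, Spink and Tewari \cite{NST} built towers from these two operations for a different purpose.

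\begin{definition}
Let $Q\subseteq C\subseteq[n]$. For $p\in[n]$ put
\[
m_p=\#\{c\in C\mid c\ge p\},\qquad s_p=\#\{c\in C\mid c\ge p,\ w_c\ge w_p\}.
\]
The smooth projective variety $Y_{Q,C}$ is built from a point with the zero flag in stages $p=n,n-1,\dots,1$. If $p\in C$, insert a vector $f_p$ in slot $s_p$. If moreover $p\in Q$, insert a vector $e_p$ in slot $s_p+1$ and then cross at $s_p+1,s_p+2,\dots,m_p$.

Let $A_p\subseteq W_p$ be the members of ranks $s_p$ and $m_p$ of the flag at the end of stage $p$. Put $\cN_p=W_p/A_p$, and $\cE_R=\bigotimes_{b\in R}\det\cN_b$ for $R\subseteq Q$. Let $G_R$ be the torus that rescales the vectors $e_b$, $b\in R$.
\end{definition}

We omit pullbacks from the notation. Note that $\cE_R$ is the product of the line bundles $V'_i/V_{i-1}$ over all crossings in the stages $b\in R$.

The crossings correspond to the boxes of $D_{Q,C}$, and $Y_{Q,C}$ has an open affine \emph{chart} with coordinates $t_{bc}$, $(b,c)\in D_{Q,C}$. To describe it, put $t_{bc}=0$ for all other pairs, and let
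\[
f_c^p=f_c+\sum_{b\ge p}t_{bc}e_b .
\]
On the chart, the flag at the end of stage $p$ is given by an ordered basis. First come the $f_c^p$ with $c\in C$ and $c\ge p$, in decreasing order of $w_c$. Then come the $e_b$ with $b\in Q$ and $b\ge p$, in increasing order of $b$. The crossing $(p,c)$ replaces the adjacent pair $(e_p,f_c^{p+1})$ by $(f_c^{p+1}+t_{pc}e_p,\,e_p)$.

A \emph{tautological product} is a tensor product of bundles $\Lambda^kV^*$, where each $V$ is a member of some flag in the construction. The next proof lifts to vector bundles the straightening rule for elementary symmetric polynomials in \cite{FGP}. Such products play a related role in Watanabe's work \cite{Wat}.

\begin{lemma}\label{lem:van}
Let $R\subseteq Q\subseteq C$ and let $T$ be a tautological product. Then $H^j(Y_{Q,C},\cE_R\otimes T)^{G_{Q\setminus R}}=0$ for $j>0$.
\end{lemma}

\begin{proof}
For $p\in Q\setminus R$, we regard the insertion of $e_p$ and the crossings of stage $p$ as one \emph{idle} operation. We prove the statement after each operation, keeping only the factors of $\cE_R$ and $G_{Q\setminus R}$ that have appeared so far. It is clear for a point. An insertion preserves it, since $\Lambda^k(V\oplus\C)^*=\Lambda^kV^*\oplus\Lambda^{k-1}V^*$.

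Consider an idle operation $X'\to X$, and give $e_p^*$ degree $1$. The coordinates $t_{pc}$ have degree $1$ and the others have degree $0$. The closure of the locus where all $t_{pc}$ vanish is a section $X_0\cong X$. On it, each new flag is the old flag with $e_p$ inserted. Every $V^*$ is a quotient of a trivial bundle with degrees $0$ and $1$, and $\cE_R$ comes from $X$. So Lemma \ref{lem:bb} applies. The degree $0$ part of $T|_{X_0}$ is a tautological product on $X$, and the statement for $X'$ follows.

Finally, consider a crossing $X'\to X$ at $i$ in a stage belonging to $R$. It multiplies $\cE_R$ by $V'_i/V_{i-1}$, which is $\cO(-1)$ on the fibers. Put $L_k=\Lambda^k(V'_i)^*$, and write $T=T_0\otimes L_{k_1}\otimes\dots\otimes L_{k_h}$ with $T_0$ a tautological product on $X$. We induct on $h$. If $h=0$, all cohomology vanishes. If $h=1$, the sequence
\[
0\to (V'_i/V_{i-1})^*\otimes\Lambda^{k_1-1}V_{i-1}^*\to L_{k_1}\to\Lambda^{k_1}V_{i-1}^*\to0
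\]
reduces the claim to the statement for $T_0\otimes\Lambda^{k_1-1}V_{i-1}^*$ on $X$.

For $h\ge2$ we also induct on $k=k_1$, noting that $L_0$ is trivial. Put $l=k_2$ and $K=(V_{i+1}/V'_i)^*\otimes L_{k-1}\otimes L_l$. There are exact sequences
\begin{gather*}
0\to K\to\Lambda^kV_{i+1}^*\otimes L_l\to L_k\otimes L_l\to0,\\
0\to K\to L_{k-1}\otimes\Lambda^{l+1}V_{i+1}^*\to L_{k-1}\otimes L_{l+1}\to0 .
\end{gather*}
Tensor them with the remaining factors of $\cE_R\otimes T$ and take invariant cohomology. The two middle terms have smaller $h$, and $L_{k-1}\otimes L_{l+1}$ has smaller $k$, so these three terms have no higher cohomology. By the second sequence, the term $K$ has no $H^j$ for $j\ge2$. By the first, the term $L_k\otimes L_l$ has no $H^j$ for $j\ge1$.
\end{proof}

\begin{lemma}\label{lem:euler}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $R\subseteq Q\subseteq C$. Let $\cF_R$ be the direct sum of the bundles $\cE_R\otimes\bigotimes_{b\in R}\Lambda^{k_b}W_b^*$ on $Y_{Q,C}$, over all $(k_b)$ with $\sum k_b=|D_{R,C}|$. Then
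\[
\dim H^0(Y_{Q,C},\cF_R)^{G_{Q\setminus R}}=\dim\cM_{R,C}.
\]
\item Let $v\le w$ occupy the positions $S$. Give every $e_b^*$ degree $1$ and every $f_c^*$ degree $0$. Then
\[
\sum_d(1+\beta)^d\dim H^0\Big(Y_{S,S},\bigotimes_{a\in S}\det A_a^*\Big)_d=\Groth_{\perm(v)}(\mathbf 1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle in (b) equals $\cE_S\otimes\bigotimes_{a\in S}\det W_a^*$. So by Lemma \ref{lem:van}, both parts ask for Euler characteristics. We compute these by undoing the operations one at a time.

Let $\xi_i$ be the class of $(V_i/V_{i-1})^*$ in equivariant $K$-theory, for the current flag. Undoing an insertion in slot $i$ substitutes a character for $\xi_i$ and renumbers the later variables. Undoing a crossing at $i$, together with its factor $V'_i/V_{i-1}$, applies the divided difference $\partial_i^\xi$ in the variables $\xi$. Indeed, this pushforward is linear over polynomials symmetric in $\xi_i,\xi_{i+1}$, and it sends $1\mapsto0$ and $\xi_i\mapsto1$.

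Let $R=\{b_1<\dots<b_r\}$, let $m=|C|$, and put $\Omega_d(x)=\prod_{i\le d}(1+x\xi_i)$. Define $\Phi_{R,C}(x;\gamma,\delta)$ by starting from $1$ and undoing the operations of $Y_{R,C}$, with two rules. We substitute $\gamma$ at the insertion of each $f_c$ and $\delta$ at the insertion of each $e_b$. Just before undoing stage $b_j$, we multiply by $\Omega_{m_{b_j}}(x_j)=\sum_kx_j^k[\Lambda^kW_{b_j}^*]$. We claim that
\begin{equation}\label{eq:claim}
\Phi_{R,C}(x;0,\beta)=\Psi_{R,C}.
\end{equation}

The polynomial $\Omega_{m+j-1}(x_j)$ commutes with the divided differences of the stages $p<b_j$, and the substitutions of those stages turn it into $(1+\beta x_j)^{j-1}\Omega_{m_{b_j}}(x_j)$. So we may omit the multiplications and start instead from
\[
\prod_{j=1}^r\frac{\Omega_{m+j-1}(x_j)}{(1+\beta x_j)^{j-1}} .
\]
Label each variable by $e_b$ or $f_c$, according to the basis vector in its slot on the chart. The operator of the crossing $(b,c)$ involves only the labels $e_b$ and $f_c$, and operators with disjoint labels commute.

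Let $a$ and $s$ be as in \eqref{eq:rec}. For $b<a$, the crossing $(b,a)$ is the last one of stage $b$. We may therefore apply first all operators that involve $f_a$. In order, these are $\partial^\xi_m,\dots,\partial^\xi_{m+s-2}$ and the substitution $\xi_{m+s-1}\mapsto0$. Since $\partial^\xi_d\Omega_d(x)=x\Omega_{d-1}(x)$, they produce
\[
x_1\cdots x_{s-1}\prod_{j=1}^r\kappa_j(x_j),\qquad\text{where }\kappa_j(x)=\frac{\Omega_{m+j-2}(x)}{(1+\beta x)^{j-1}} .
\]
If $a\notin R$, the remaining operators are those of $Y_{R,C\setminus a}$, and we get the first case of \eqref{eq:rec}.

If $a\in R$, then $e_a$ takes part in no crossing, so we may next substitute $\xi_{m+s-1}\mapsto\beta$. This turns $\prod_j\kappa_j(x_j)$ into
\[
\prod_{j\le s}\kappa_j(x_j)\prod_{j>s}\kappa_{j-1}(x_j)=\pi^\beta_s\cdots\pi^\beta_{r-1}\prod_{j=1}^r\kappa_j(x_j).
\]
Here the operators $\pi_j^\beta$ act on the variables $x$. The equality follows from
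\[
\pi_j^\beta\big(\kappa_j(x_j)\kappa_{j+1}(x_{j+1})\big)=\kappa_j(x_j)\kappa_j(x_{j+1})\,\partial_j\big(x_j(1+x_{j+1}\xi_{m+j-1})\big)=\kappa_j(x_j)\kappa_j(x_{j+1}).
\]
The factor $\kappa_r(x_r)$ is symmetric in all $m+r-2$ remaining variables, and the remaining substitutions send it to $1$. The other factors give $\Phi_{R\setminus a,C\setminus a}$. This is the second case of \eqref{eq:rec}, and \eqref{eq:claim} follows.

For (b), take $R=C=S$. We must use the factors $\xi_1\cdots\xi_{m_b}$ in place of the factors $\Omega$, with $(\gamma,\delta)=(1,1+\beta)$. Divided differences commute with the shift $\xi_i\mapsto1+\xi_i$. So the answer is $\Phi_{S,S}(\mathbf 1;0,\beta)$, and \eqref{eq:claim} and \eqref{eq:psi} apply.

For (a), note that just before we undo stage $p$, our polynomial involves only $\xi_1,\dots,\xi_{m_p}$. If $p\in Q\setminus R$, apply Lemma \ref{lem:bb} to each monomial, as in the proof of Lemma \ref{lem:van}. It shows that undoing the idle operation and taking invariants leaves the polynomial unchanged. Hence the dimension in (a) is the sum of the coefficients of degree $|D_{R,C}|$ in $\Phi_{R,C}(x;1,1)$. The coefficient of $x^k$ in $\Phi_{R,C}(x;\gamma,\delta)$ is homogeneous of degree $|k|-|D_{R,C}|$ in $\gamma,\delta$. So this sum is $\Phi_{R,C}(\mathbf 1;0,0)$, which equals $\dim\cM_{R,C}$ by \eqref{eq:claim} and \eqref{eq:char}.
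\end{proof}

\subsection{Proof of Theorem \ref{thm:rows}.}
Work on $Y=Y_{Q,C}$. For $b\in Q$ let $\mathcal P_b=\det\cN_b\otimes\Lambda^\bullet W_b^*$, graded by exterior degree minus $\operatorname{rank}\cN_b$. Since $\sum_{b\in R}\operatorname{rank}\cN_b=|D_{R,C}|$, the bundle $\cF_R$ is the part of $\bigotimes_{b\in R}\mathcal P_b$ of total grade $0$.

The surjection $W_b\to\cN_b$ gives a subbundle $\cO=\det\cN_b\otimes\det\cN_b^*\subseteq\mathcal P_b$ of grade $0$. This gives inclusions $\cF_{R'}\subseteq\cF_R$ for $R'\subseteq R$. The resulting complex
\[
0\to\cF_\varnothing\to\bigoplus_{|R|=1}\cF_R\to\cdots\to\cF_Q
\]
is the grade $0$ part of the tensor product of the complexes $\cO\to\mathcal P_b$. Hence it is exact except at its last term. By Lemma \ref{lem:van}, its terms have no $G_Q$-invariant higher cohomology. So the complex formed by the spaces $H_R=H^0(Y,\cF_R)^{G_Q}$ is also exact except at its last term. It remains to identify this complex with the dual of the one in the theorem.

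On the chart, $W_b$ has the $G_Q$-invariant frame $f_c^b$, where $c\in C$ and $c\ge b$. Let $\theta_{bc}$ be the dual frame, and trivialize $\cE_Q$ by these frames as well. The only $G_Q$-invariant functions on the chart are the constants. So $H_Q$ embeds in the exterior algebra over $\C$ on the $\theta_{bc}$. The bundle $\cN_b^*$ is spanned by the $\theta_{bc}$ with $(b,c)\in D$. Therefore $H_\varnothing$, and with it every $H_R$, contains
\[
\theta=\bigwedge_{(b,c)\in D_{Q,C}}\theta_{bc}.
\]

By construction, $W_p$ lies in the sum of $W_{p+1}$ and the vectors inserted in stage $p$. So for $a<b$ in $Q$, killing all $e_p$ and $f_p$ with $p<b$ gives an equivariant map $W_a\to W_b$ on all of $Y$. Its dual sends $\theta_{bc}$ to $\theta_{ac}$. Extend the dual by zero on the other summands to a derivation of $\Lambda^\bullet\big(\bigoplus_{p\in Q}W_p^*\big)$. This derivation acts on $\cF_Q$, and it preserves $\cF_R$ whenever $a,b\in R$.

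Exponentiating, we see that $H_R$ is stable under the upper unitriangular $R\times R$ matrices $g$. These are extended by the identity to $Q$ and act by $\theta_{bc}\mapsto\sum_ag_{ab}\theta_{ac}$. Thus $H_R$ contains the span $\Theta_R$ of all $g\theta$.

Up to sign, the coefficients of $g\theta$ are the images under $\rho_R$ of the products of minors that span $\cM_{Q,C}$. Hence $\Theta_R^*=\cM_{R,C}$, and the inclusion $\Theta_{R'}\subseteq\Theta_R$ is dual to $\rho_{R'}$. Finally, Lemma \ref{lem:euler}(a) gives $\dim H_R\le\dim\cM_{R,C}$, so $H_R=\Theta_R$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gao}}\label{sec:main}

\subsection{Setup for Theorem \ref{thm:main}.}
We first separate rows from columns. Let $F(R,C)$ be defined for $R\subseteq C\subseteq[n]$, with values in an abelian group. For disjoint $Q,J\subseteq[n]$ put
\[
\Delta_{Q,J}F=\sum_{R\subseteq Q}\sum_{I\subseteq J}(-1)^{|Q\setminus R|+|J\setminus I|}F(R,Q\cup I).
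\]

\begin{lemma}\label{lem:split}
For $S_0\subseteq[n]$ we have
\[
\sum_{S_0\subseteq S\subseteq[n]}(-1)^{n-|S|}F(S,S)=\sum_{Q,J}\Delta_{Q,J}F,
\]
where the right sum is over disjoint $Q,J$ with $Q\cup J\cup S_0=[n]$.
\end{lemma}

\begin{proof}
The coefficient of $F(R,C)$ on the right is a product over $k\in[n]$. An element of $R$ must lie in $Q$ and contributes $1$. An element of $C\setminus R$ lies in $Q$ or in $J$ and contributes $-1+1=0$. An element $k\notin C$ lies in $J$ or, if $k\in S_0$, possibly in neither set. It contributes $-1$ if $k\notin S_0$ and $0$ if $k\in S_0$.
\end{proof}

Next we give a positivity criterion for the sums $\Delta_{Q,J}F$. Fix $N\ge1$ and $P\subseteq[N-1]$. Put $y_i=x_i-x_{i+1}$ for $i\in P$ and $y_i=x_i$ for $i\in[N]\setminus P$. For a weight $\nu\in\Z^N$ of the torus $\mathbb T=(\C^*)^N$, let $\sigma_i(\nu)=\nu_1+\dots+\nu_i$. Call $\nu$ \emph{admissible} if $\sigma_i(\nu)\ge0$ for $i\in P$ and $\sigma_i(\nu)=0$ for $i\notin P$.

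Let $\cA$ be a polynomial ring whose variables are weight vectors indexed by some pairs of elements of $Q$. For $R\subseteq Q$, let $\cA_R$ be generated by the variables with both indices in $R$, and let $\rho_R\colon\cA\to\cA_R$ kill the other variables. Suppose that for each $R\subseteq Q$ we are given:
\begin{itemize}
\item a smooth projective $\mathbb T$-variety $X_R$ with a dominant equivariant map $\operatorname{Spec}\cA_R\to X_R$;
\item equivariant line bundles $\cL_0$ and $\cL_c$, $c\in J$, on $X_R$, with equivariant trivializations over $\operatorname{Spec}\cA_R$.
\end{itemize}
For $I\subseteq J$ put $\cL_I=\cL_0\otimes\bigotimes_{c\in I}\cL_c$ and $B_{R,I}=H^0(X_R,\cL_I)\subseteq\cA_R$. For $c\in J$, let $\Gamma_c\subseteq\cA$ be a space spanned by vectors of admissible weights, with $\rho_R(\Gamma_c)\subseteq H^0(X_R,\cL_c)$ for all $R$.

\begin{proposition}\label{prop:pos}
Assume the following for all $R\subseteq Q$ and $I\subseteq J$.
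\begin{enumerate}[label=\textup{(\roman*)}]
\item The line bundle $\cL_I$ on $X_R$ has no higher cohomology.
\item The maps $\rho$ give a complex $B_{Q,I}\to\bigoplus_{k\in Q}B_{Q\setminus k,I}\to\cdots\to B_{\varnothing,I}\to0$ with cohomology only at its first term.
\item The common zero set of the spaces $\rho_R(\Gamma_c)$, $c\in I$, is empty or has codimension at least $|I|$ in $X_R$.
\end{enumerate}
Let $x^\lambda$ be a monomial such that every $x^\lambda\ch B_{R,I}$ is a polynomial. Then
\begin{equation}\label{eq:pos}
x^\lambda\sum_{R\subseteq Q}\sum_{I\subseteq J}(-1)^{|Q\setminus R|+|J\setminus I|}\ch B_{R,I}\in\Z_{\ge0}[y_1,\dots,y_N].
\end{equation}
\end{proposition}

We extract coefficients by passing to a bundle over a product of projective spaces. This device is used for equivariant positivity by Graham \cite{Gra} and by Anderson, Griffeth and Miller \cite{AGM}.

\begin{proof}
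Fix $\alpha\in\Z_{\ge0}^N$. Let $\PP=\prod_{i\in P}\PP^{\alpha_i}$, and let $\cO(\nu)$ be the line bundle on $\PP$ of multidegree $(\sigma_i(\nu))_{i\in P}$.

Let $\mu\in\Z_{\ge0}^N$, and substitute $x_i=y_i+x_{i+1}$ in $x^\mu$ for $i\in P$ in increasing order. The coefficient of $y^\alpha$ is $\prod_{i\in P}\binom{\sigma_i(\mu-\alpha)+\alpha_i}{\alpha_i}$ if $\mu-\alpha$ is admissible, and it is $0$ otherwise. Call $\mu$ \emph{relevant} if $\sigma_i(\mu-\alpha)=0$ for all $i\notin P$. For relevant $\mu$ we have
\begin{equation}\label{eq:coef}
\dim H^0(\PP,\cO(\mu-\alpha))=[y^\alpha]x^\mu,\qquad H^j(\PP,\cO(\mu-\alpha))=0\quad\text{for }j>0.
\end{equation}
This is clear if $\mu-\alpha$ is admissible. Otherwise, the first $i$ with $\sigma_i(\mu-\alpha)<0$ has $\sigma_i(\mu-\alpha)\ge-\alpha_i$, so all cohomology vanishes.

Let $\widetilde X_R$ be the quotient of $X_R\times\prod_{i\in P}(\C^{\alpha_i+1}\setminus0)$ by $(\C^*)^P$. The $i$th factor acts so that vectors of weight $\nu$ have degree $\sigma_i(\nu)$ and the coordinates on $\C^{\alpha_i+1}$ have degree $-1$. Then $\widetilde X_R$ is a locally trivial bundle over $\PP$ with fiber $X_R$, and each equivariant line bundle $\cL$ descends to a line bundle $\widetilde\cL$. By (i),
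\[
H^j\big(\widetilde X_R,\widetilde\cL_I\otimes\cO(\lambda-\alpha)\big)=\bigoplus_\nu(B_{R,I})_\nu\otimes H^j\big(\PP,\cO(\lambda+\nu-\alpha)\big).
\]
The summands with $\lambda+\nu$ relevant form a weight space for the subtorus $\mathbb T'$ generated by the cocharacters $\sigma_i$, $i\notin P$. By \eqref{eq:coef}, this weight space vanishes for $j>0$. For $j=0$ we call it $\widetilde B_{R,I}$, and its dimension is $[y^\alpha]\,x^\lambda\ch B_{R,I}$.

For $c\in J$ choose a generic
\[
\ell_c\in\widetilde\Gamma_c\coloneqq\bigoplus_\nu(\Gamma_c)_\nu\otimes H^0(\PP,\cO(\nu)).
\]
Then $\rho_R(\ell_c)$ is a $\mathbb T'$-invariant section of $\widetilde\cL_c$ on $\widetilde X_R$. Partition $\widetilde X_R$ according to the set $I$ of those $c$ for which all of $\rho_R(\widetilde\Gamma_c)$ vanishes at a given point. Since $\cO(\nu)$ is globally generated for admissible $\nu$, condition (iii) shows that the part indexed by $I$ has codimension at least $|I|$. At a point of that part, the vanishing of $\ell_c$ for $c\notin I$ is a nontrivial linear condition on $\ell_c$. By a dimension count, the common zero set of all the $\rho_R(\ell_c)$ is empty or has codimension $|J|$, for every $R$.

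As $\widetilde X_R$ is smooth, the Koszul complex of these sections, with terms $\widetilde\cL_I\otimes\cO(\lambda-\alpha)$, is exact except at its last term $I=J$. Its terms have no higher cohomology in our $\mathbb T'$-weight. So for fixed $R$, the Koszul complex of the spaces $\widetilde B_{R,I}$ has cohomology only at $I=J$.

The maps $\rho$ are ring homomorphisms, so they commute with the Koszul differentials. We get a double complex with $\widetilde B_{R,I}$ in bidegree $(|Q\setminus R|,-|J\setminus I|)$. By (ii), its total cohomology lies in degrees $\le0$. By the previous paragraph, it lies in degrees $\ge0$. Hence its Euler characteristic is the dimension of its $H^0$. This Euler characteristic is the coefficient of $y^\alpha$ in \eqref{eq:pos}.
\end{proof}

\subsection{Theorem \ref{thm:main} and its proof.}
Cut $[n]$ into intervals, called \emph{blocks}, by cutting after each $i\notin P(w)$. The first two positions of any occurrence of $1432$ or $1423$ lie in the same block. Call a Pl\"ucker coordinate of the bundle $U_c$ on $Z_R$ \emph{balanced} if its index set and $D_c\cap R$ have the same number of elements in each block.

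\begin{lemma}\label{lem:codim}
Let $R,I\subseteq[n]$. The locus in $Z_R$ where all balanced Pl\"ucker coordinates of all $U_c$, $c\in I$, vanish is empty or has codimension at least $|I|$.
\end{lemma}

\begin{proof}
The \emph{pivots} of a subspace of $\C^R$ are the indices of the last nonzero coordinates of its nonzero vectors. The Pl\"ucker coordinate indexed by the pivots is nonzero. A complete flag orders $R$: slot $d$ holds the pivot that first appears in dimension $d$.

A step of $Z_R$ that changes the subspace of dimension $d$ redistributes the pivots in slots $d$ and $d+1$. Exactly one point of its $\PP^1$ puts the smaller pivot in slot $d$, and in that case we call the step \emph{exceptional}. Prescribing the set of exceptional steps defines a stratum of $Z_R$ whose codimension is the size of that set. So it suffices to show that each point of our locus has at least $|I|$ exceptional steps.

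Between sweeps, if $b$ is the $d$th remaining element of $R$, let $h(b)$ be the pivot in slot $d$. Initially $h(b)=b$. The sweep of $a$ has one step for each remaining $b>a$, and we say that this step \emph{belongs} to $b$. It either keeps $h(b)$ or replaces it by the value that $h(b')$ had before the sweep, for some $b'<b$. Thus $h(b)\le b$ always. Moreover, $h(b)$ can decrease only at an exceptional step belonging to $b$.

Let $c\in I$, and consider the moment at which $U_c$ is defined. The remaining elements smaller than $c$ are those of $D_c\cap R$, so the pivots of $U_c$ are the $h(b)$ with $b\in D_c\cap R$. They do not index a balanced coordinate. So we can choose $b=b(c)\in D_c\cap R$ with $h(b)$ in an earlier block than $b$. In particular, some exceptional step belongs to $b$.

Furthermore, some $a\in R$ in an earlier block than $b$ has already been removed. Otherwise no step would have touched the slots of the earlier blocks, and these slots would still hold all pivots from those blocks. This $a$ satisfies $a<b<c$ and $w_a<w_c<w_b$.

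Suppose that $b(c)=b(c')=b$ with $w_c<w_{c'}$, and take $a$ as above for $c$. Then the positions $a,b,c,c'$ carry an occurrence of $1423$ or $1432$ whose first two positions lie in different blocks. This is impossible. So $c\mapsto b(c)$ is injective, and there are at least $|I|$ exceptional steps.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gao}]
Let $F(R,C)=x^D\ch\cM_{R,C}$, which is a polynomial by \eqref{eq:char}. By \eqref{eq:kp} and Lemma \ref{lem:split}, with $S_0$ the set of positions of $u$, it suffices to prove that $\Delta_{Q,J}F\in\Z_{\ge0}[y_1,\dots,y_n]$ for all disjoint $Q,J$.

Apply Proposition \ref{prop:pos} with $N=n$, $P=P(w)$, $x^\lambda=x^D$, and $\cA=\C[g_{ab}\mid a<b\text{ in }Q]$. Take
\[
X_R=Z_R,\qquad\cL_0=\bigotimes_{c\in Q}\det U_c^*,\qquad\cL_c=\det U_c^*,
\]
so that $B_{R,I}=\cM_{R,Q\cup I}$. Let $\Gamma_c$ be spanned by the balanced minors $\det(g^K_{D_c\cap Q})$. The nonzero ones have admissible weights, because $g$ is upper triangular. The space $\rho_R(\Gamma_c)$ is spanned by the balanced Pl\"ucker coordinates of $U_c$ on $Z_R$. Conditions (i), (ii) and (iii) are Theorem \ref{thm:bs}, Theorem \ref{thm:rows} and Lemma \ref{lem:codim}, respectively. This proves Theorem \ref{thm:main}.

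When all $x_i=1$, each $y_i$ is $0$ or $1$, and Theorem \ref{thm:gao} follows.
\end{proof}

\subsection{Gao's coefficients as dimensions.}
Let $\cM^\circ_{Q,C}\subseteq\cM_{Q,C}$ consist of the polynomials in which every monomial involves every index of $Q$.

\begin{theorem}\label{thm:cw}
For $Q\subseteq[n]$ and $c\notin Q$, let $\ell_{Q,c}$ be a generic linear combination of the minors $\det(g^K_{D_c\cap Q})$, $K\subseteq Q$. Then
\[
c_w=\sum_{Q\subseteq[n]}\dim\Big(\cM^\circ_{Q,[n]}\Big/\sum_{c\notin Q}\ell_{Q,c}\,\cM^\circ_{Q,[n]\setminus c}\Big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}, $c_w=\sum_Q\Delta_{Q,[n]\setminus Q}F$ for $F(R,C)=\dim\cM_{R,C}$. Run the proof of Proposition \ref{prop:pos} on the same varieties and bundles, with $\mathbb T$ acting trivially and $\lambda=\alpha=0$. Let $\Gamma_c$ be spanned by all the minors, so that it has no common zeros. Then $\Delta_{Q,[n]\setminus Q}F$ is the dimension of $H^0$ of the double complex. Taking cohomology first for the maps $\rho$ leaves the Koszul complex of the spaces $\cM^\circ_{Q,Q\cup I}$. Its $H^0$ is the stated quotient.
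\end{proof}

\section{Proof of Theorems \ref{thm:groth} and \ref{thm:no}}\label{sec:other}

\subsection{Theorem \ref{thm:groth} and its proof.}
Here we apply Proposition \ref{prop:pos} to the varieties $Y_R\coloneqq Y_{R,R}$.

For each $a\in[n]$, whether or not $a\in R$, let $\cL_a=\det A_a^*$ on $Y_R$. On the chart, trivialize $\cL_a$ by the frame of $A_a$ consisting of the $f_c^a$ with $c\in R$, $c\ge a$ and $w_c\ge w_a$. Up to sign, the Pl\"ucker coordinates of $A_a$ become the minors of all sizes of the matrix
\begin{equation}\label{eq:matrix}
(t_{bc}),\qquad b,c\in R,\quad b,c\ge a,\quad w_c\ge w_a .
\end{equation}
They generate $\cL_a$. For $R\subseteq C$ put
\[
H_{R,C}=H^0\Big(Y_R,\bigotimes_{a\in C}\cL_a\Big)\subseteq\C[t_{bc}\mid(b,c)\in D_{R,R}].
\]

\begin{lemma}\label{lem:face}
Let $k\in R\subseteq C$. Then $H_{R,C}$ is graded by the total degree in the variables having an index $k$, and its degree $0$ part is $H_{R\setminus k,C}$.
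\end{lemma}

\begin{proof}
Let $\C^*$ rescale $e_k$ and $f_k$ inversely, so that the variables with an index $k$ have degree $1$ and the others have degree $0$. Linearize each $\cL_a$ so that its trivializing section has degree $0$. This gives the grading. Each $\cL_a$ is generated by sections of nonnegative degree, so its fibers at fixed points have nonnegative degree. Thus Lemma \ref{lem:bb} applies.

The members of all flags in the construction embed $Y_R$ in a product of Grassmannians, as the closure of the chart. Where the variables with an index $k$ vanish, each flag is a flag of $Y_{R\setminus k}$ with some of $e_k,f_k$ inserted, and every flag of $Y_{R\setminus k}$ arises. So the closure $X_0$ of this locus is $Y_{R\setminus k}$. This identification respects the charts, the bundles $\cL_a$ and their trivializations, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groth}]
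Let $F(R,C)=\sum_d(1+\beta)^d\dim(H_{R,C})_d$, where $d$ is the total degree in the $t_{bc}$. By Lemmas \ref{lem:euler}(b) and \ref{lem:split}, it suffices to prove that $\Delta_{Q,J}F\in\Z_{\ge0}[\beta]$.

Apply Proposition \ref{prop:pos} with $N=2$, $P=\{1\}$, $X_R=Y_R$ and $\cA=\C[t_{bc}\mid(b,c)\in D_{Q,Q}]$. The torus rescales all $e_b$ simultaneously, so that each $t_{bc}$ has the admissible weight $x_1/x_2$. Take $\cL_0=\bigotimes_{a\in Q}\cL_a$, so that $B_{R,I}=H_{R,Q\cup I}$. For $a\in J$, let $\Gamma_a$ be spanned by the minors of \eqref{eq:matrix} for $R=Q$.

Condition (iii) holds because $\rho_R(\Gamma_a)$ generates $\cL_a$. Condition (i) follows from Lemma \ref{lem:van}, since on $Y_R$ we have
\[
\cL_I=\cE_R\otimes\bigotimes_{a\in R}\det W_a^*\otimes\bigotimes_{a\in(Q\cup I)\setminus R}\det A_a^* .
\]
For (ii), Lemma \ref{lem:face} gives $B_{R,I}=\bigoplus_{R'\subseteq R}B^{R'}$. Here $B^{R'}$ consists of the elements of $B_{Q,I}$ whose monomials all involve exactly the indices in $R'$. The maps $\rho$ are the projections, so each $R'\ne Q$ contributes an exact complex.

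Now take $x^\lambda$ to be a large power of $x_2$. Setting $x_1=1+\beta$ and $x_2=1$ in \eqref{eq:pos} gives $y_1=\beta$ and $y_2=1$, which completes the proof.
\end{proof}

\subsection{Theorem \ref{thm:no} and its proof.}

\begin{proof}[Proof of Theorem \ref{thm:no}]
If $v$ omits $j$ of the last five letters of $w$, then $\perm(v)$ is Grassmannian, and
\[
\Schub_{\perm(v)}(\mathbf x_{w^{-1}(v)})=s_{(16-j,16-j)}(x_1,x_2,x_3,x_4).
\]
The value $s_{(k,k)}(1,1,1,1)=(k+1)(k+2)^2(k+3)/12$ has degree $4$ in $k$, so its fifth difference is zero. Hence the sum in the theorem vanishes at $\mathbf 1$ for any choice of monomials. If its coefficients are nonnegative, it is therefore identically zero.

Set $x_5=\dots=x_{20}=0$ and take the part of degree $32$. We get
\[
\sum_{j=0}^5p_j\,s_{(16-j,16-j)}=0,
\]
where $p_0=1$ and each $p_j\in\Z[x_1,\dots,x_4]$ is homogeneous of degree $2j$. Put $p(z)=\sum_jp_jz^{5-j}$. Multiply by the Vandermonde determinant and apply Laplace expansion to the bialternant formula. This gives
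\[
\sum_{\{a,b\}\subset[4]}\pm(x_ax_b)^{13}\,(x_a-x_b)(x_c-x_d)\,p(x_ax_b)=0,\qquad\{c,d\}=[4]\setminus\{a,b\}.
\]
The cofactor of $(x_ax_b)^{13}$ has degree $12$. So in every monomial of the summand for $\{a,b\}$, the variables with exponent at least $13$ are exactly $x_a$ and $x_b$. Thus all six summands vanish. The monic quintic $p$ then has the six distinct roots $x_ax_b$ in an integral domain, a contradiction.
\end{proof}

\section{Problems}\label{sec:problems}

\subsection{Extending Theorem \ref{thm:cw}}
Theorem \ref{thm:cw} describes $c_w$ as a dimension. For the pattern avoiding permutations treated in \cite{BGGL,Den,MT}, it is known to count explicit diagrams.

\begin{problem}
Find a combinatorial basis of the spaces in Theorem \ref{thm:cw}, or another set of objects counted by $c_w$, for every permutation $w$.
\end{problem}

\subsection{Extending Theorems \ref{thm:main} and \ref{thm:groth}}
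We proved these two theorems on different varieties, and we do not know whether they have the following common generalization.

\begin{problem}
Replace each $\Schub_{\perm(v)}$ in $E_{u,w}$ by $\Groth_{\perm(v)}$. Does the resulting polynomial lie in $\Z_{\ge0}[\beta,y_1,\dots,y_n]$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGM}
D.~Anderson, S.~Griffeth, and E.~Miller.
Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces.
\emph{J. Eur. Math. Soc.}, 13:57--84, 2011.

\bibitem{BGGL}
H.~Bai, F.~Gu, P.~L. Guo, and J.~Liu.
Principal specializations of Grothendieck polynomials.
arXiv:2605.10276, 2026.

\bibitem{BS}
N.~Bergeron and F.~Sottile.
Schubert polynomials, the Bruhat order, and the geometry of flag manifolds.
\emph{Duke Math. J.}, 95:373--423, 1998.

\bibitem{BB}
A.~Bia{\l}ynicki-Birula.
Some theorems on actions of algebraic groups.
\emph{Ann. of Math. (2)}, 98:480--497, 1973.

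\bibitem{CDT}
I.~Cavey, H.~Dennin, and B.~E. Tenner.
Pattern expansions of permutation statistics.
arXiv:2601.03918, 2026.

\bibitem{Den}
H.~Dennin.
Pattern bounds for principal specializations of $\beta$-Grothendieck polynomials.
\emph{Algebr. Comb.}, 8(3):745--763, 2025.

\bibitem{FMS}
A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier.
Zero-one Schubert polynomials.
\emph{Math. Z.}, 297:1023--1042, 2021.

\bibitem{FGP}
S.~Fomin, S.~Gelfand, and A.~Postnikov.
Quantum Schubert polynomials.
\emph{J. Amer. Math. Soc.}, 10:565--596, 1997.

\bibitem{Gao}
Y.~Gao.
Principal specializations of Schubert polynomials and pattern containment.
\emph{European J. Combin.}, 94:103291, 2021.

\bibitem{Gra}
W.~Graham.
Positivity in equivariant Schubert calculus.
\emph{Duke Math. J.}, 109:599--614, 2001.

\bibitem{GL}
P.~L. Guo and Z.~Lin.
Schubert polynomials and patterns in permutations.
arXiv:2412.02932, 2024.

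\bibitem{KP}
W.~Kra\'skiewicz and P.~Pragacz.
Foncteurs de Schubert.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 304(9):209--211, 1987.

\bibitem{LLM}
V.~Lakshmibai, P.~Littelmann, and P.~Magyar.
Standard monomial theory for Bott--Samelson varieties.
\emph{Compositio Math.}, 130:293--318, 2002.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger.
Polyn\^omes de Schubert.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 294(13):447--450, 1982.

\bibitem{Mag}
P.~Magyar.
Schubert polynomials and Bott--Samelson varieties.
\emph{Comment. Math. Helv.}, 73(4):603--636, 1998.

\bibitem{MT}
K.~M\'esz\'aros and A.~Tanjaya.
Inclusion-exclusion on Schubert polynomials.
\emph{Algebr. Comb.}, 5(2):209--226, 2022. Statement numbers refer to arXiv:2102.11179.

\bibitem{NST}
P.~Nadeau, H.~Spink, and V.~Tewari.
The geometry of quasisymmetric coinvariants.
Preprint, 2024.

\bibitem{Tel}
C.~Teleman.
The quantization conjecture revisited.
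\emph{Ann. of Math. (2)}, 152:1--43, 2000.

\bibitem{Wat}
M.~Watanabe.
Kra\'skiewicz--Pragacz modules and Ringel duality.
\emph{J. Algebra}, 468:1--23, 2016.

\bibitem{Wei}
A.~Weigandt.
Schubert polynomials, 132-patterns, and Stanley's conjecture.
\emph{Algebr. Comb.}, 1(4):415--423, 2018.

\end{thebibliography}
\end{document}
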